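\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[An elementary proof of Eckhardt's theorem]
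{An elementary proof of Eckhardt's theorem on strong quasidiagonality and decomposition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eckhardt recently found continuum many strongly quasidiagonal C*-algebras of nuclear dimension one whose decomposition rank is infinite. We give a short proof of his theorem, using the same extensions of $C(\T)$ by simple AF-algebras. The original calculation of the nuclear dimension relies on a theorem of Evington, Faurot and Schafhauser, and through it on $KK$-uniqueness. We replace this by a direct argument based on the quasidiagonality of commuting normal operators. The same fact yields strong quasidiagonality.
\end{abstract}
\maketitle

\section{Introduction}

A separable C*-algebra of finite decomposition rank is strongly quasidiagonal \cite[Theorem 5.3]{KW} and has finite nuclear dimension \cite{WZ10}. Eckhardt \cite{Eck} showed that the converse fails, even when the nuclear dimension is one. The purpose of this note is to prove his result by elementary means.

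\begin{thmx}[Eckhardt; see Corollary \ref{cor:main}]\label{thm:A}
The separable unital C*-algebras $E$ that are strongly quasidiagonal and satisfy $\dimnuc E=1$ and $\dr E=\infty$ fall into continuum many isomorphism classes.
\end{thmx}

We keep Eckhardt's algebras. Each is generated by $\K\otimes A$ and $T=S\otimes p+S^*\otimes(1-p)$, where $A$ is a simple AF-algebra, $p\in A$ is a projection and $S$ is the unilateral shift. There are three properties to check.

The deepest input in \cite{Eck} is the bound $\dimnuc E\leq 1$. It is deduced from \cite[Theorem C]{EFS}, whose proof rests on Szab\'o's $KK$-uniqueness theorem. Earlier results of this kind also use substantial tools. Brake and Winter \cite{BW} treat the Toeplitz algebra with Lin's theorem on almost normal matrices, and Gardner and Tikuisis \cite{GT} treat extensions of $C(X)$ by $\K$ with Lin's uniqueness theorem and Brown--Douglas--Fillmore theory.

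Our main contribution is a proof of this bound that needs no uniqueness theorem (Lemma \ref{lem:dim}). We start from the approximation of Winter and Zacharias \cite[Proposition 2.9]{WZ10}, which spends one color on the ideal and two on the circle. Following Brake and Winter, we want the ideal to share a color with the circle. In a quasidiagonal extension one does this by cutting with an almost central projection from the ideal \cite[Proposition 6.1]{KW}, \cite[Proposition 6.3]{RST}. Our observation is that the projection only has to almost commute with \emph{one} of the two colors of the circle. A single color consists of commuting positive operators, so the spectral theorem provides the projection.

Quasidiagonality is proved twice in \cite{Eck}: by adapting Smucker's projections for weighted shifts, and by K-theoretic criteria going back to Spielberg \cite{Sp}. We use the idea behind those criteria, which is to cancel the index, at each finite stage of $A$. In a suitable representation $T$ is then a finite rank perturbation of a unitary, as in the classical case of $S\oplus S^*$, and no estimates are needed.

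The obstruction to finite decomposition rank is Eckhardt's, who credits \cite{JOR} for the idea of using the unitary equivalence of $t^*t$ and $tt^*$ in finite dimensions. Proposition \ref{prop:dr} condenses his argument, with the Schwarz inequality in place of the almost multiplicative approximations of \cite[Proposition 5.1]{KW}. Liu and Zhang \cite{LZ} use a similar tracial obstruction to rule out local subhomogeneity.

\section{Results}

We abbreviate ``completely positive contractive'' to cpc. Recall that $\dimnuc B\leq d$ if $\id_B$ can be approximated in norm on any finite set by a composition
\[
B\xrightarrow{\ \psi\ }G_0\oplus\cdots\oplus G_d\xrightarrow{\ \phi\ }B,
\]
where the $G_i$ are finite dimensional, $\psi$ is cpc and each $\phi_i=\phi|_{G_i}$ is cpc of order zero. If $\phi$ can also be taken contractive, then $\dr B\leq d$. For $d=0$ the two conditions are the same.

A set of operators is \emph{quasidiagonal} if there is a net of finite rank projections that tends strongly to $1$ and asymptotically commutes with each of them. A C*-algebra is \emph{strongly quasidiagonal} if the range of every representation is such a set. By taking direct sums, it suffices for separable unital algebras to check unital representations on separable spaces.

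Apart from Arveson's extension theorem and the basics of AF-algebras, the proof of Theorem \ref{thm:A} uses the following standard facts.

\begin{enumerate}
\item[(a)] A cpc order zero map $\phi:G\to B$ has the form $\phi(y)=\Phi(\id\otimes y)$ for a $*$-homomorphism $\Phi:C_0((0,1])\otimes G\to B$ \cite[Corollary 4.1]{WZ09}.
\item[(b)] An ideal in a separable C*-algebra $B$ has an approximate unit of positive contractions $h_n$ with $\|[h_n,x]\|\to0$ for all $x\in B$ \cite[Theorem 1]{Arv}.
\item[(c)] Orthogonal positive contractions $f_1,\dots,f_k$ in a quotient of $B$ lift to orthogonal positive contractions. (Lift $f_1-f_2-\cdots-f_k$ to a self-adjoint contraction $h$, use $h_+$ for $f_1$, and continue inside $\overline{h_-Bh_-}$.)
\item[(d)] (Voiculescu; see \cite[Theorem 7.2.5]{BO}.) A separable unital C*-algebra has a faithful representation with quasidiagonal range if and only if it has asymptotically multiplicative, asymptotically isometric cpc maps into matrix algebras. It is then called \emph{quasidiagonal}. In that case every faithful unital representation on a separable space whose range contains no non-zero compact operator has quasidiagonal range.
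\end{enumerate}

Arveson's extension theorem, applied to the maps into finite dimensional algebras, shows that both quasidiagonality and the bound $\dimnuc\leq1$ pass to closures of increasing unions.

\begin{proposition}\label{prop:dr}
Let $B$ be a unital C*-algebra with $\dr B=d<\infty$, let $v\in B$ be a partial isometry, and put $e=1-v^*v$ and $f=1-vv^*$. If $g\in B$ is a projection with $e,f\leq g$, then $\tau(e)=\tau(f)$ for every tracial state $\tau$ on $gBg$.
\end{proposition}

\begin{proof}
Let $\ve>0$. Take maps $\psi,\phi$ as in the definition of decomposition rank and put $t=\psi(v)$. Both maps are cpc, so with the Schwarz inequality we get
\[
\phi\psi(1)\leq\phi(1)\leq 1,\qquad \phi(t)^*\phi(t)\leq\phi(t^*t)\leq\phi\psi(v^*v),
\]
and similarly for $tt^*$. Thus, if the approximation is good enough on $\{1,v,v^*v,vv^*\}$, then $\phi(1-t^*t)$ is within $\ve$ of $e$ and $\phi(1-tt^*)$ is within $\ve$ of $f$.

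Since $\bigoplus G_i$ is finite dimensional, $t=u|t|$ for a unitary $u$. The element $w=u(1-t^*t)^{1/2}$ satisfies $w^*w=1-t^*t$ and $ww^*=1-tt^*$. Write $w=(w_0,\dots,w_d)$ and put $z_i=\Phi_i(\id^{1/2}\otimes w_i)$, with $\Phi_i$ associated to $\phi_i$ by (a). Then
\begin{equation}\label{eq:z}
\Big\|\sum_{i=0}^d z_i^*z_i-e\Big\|<\ve,\qquad \Big\|\sum_{i=0}^d z_iz_i^*-f\Big\|<\ve.
\end{equation}
The second inequality gives $\|(1-f)z_i\|^2<\ve$, so $z_i^*z_i\leq z_i^*fz_i+\ve$. Hence the elements $y_i=fz_ie\in gBg$ satisfy
\[
\sum_i y_i^*y_i\geq\big(1-(d+2)\ve\big)e,\qquad \sum_i y_iy_i^*\leq(1+\ve)f.
\]
Applying $\tau$ and letting $\ve\to0$ gives $\tau(e)\leq\tau(f)$. The reverse inequality follows by symmetry.
\end{proof}

\begin{definition}[\cite{Eck}]\label{def:E}
Write $\K$ for the compact operators on $\ell^2=\ell^2(\N)$, $S$ for the unilateral shift, and $e_{11}=1-SS^*$. Given a unital AF-algebra $A$ and a projection $p\in A$, put
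\[
T=S\otimes p+S^*\otimes(1-p),\qquad I=\K\otimes A,\qquad E=E_{A,p}=C^*(T,I)\subseteq \B(\ell^2)\otimes A.
\]
\end{definition}

The operator $T$ is a partial isometry with
\begin{equation}\label{eq:defect}
1-T^*T=e_{11}\otimes(1-p),\qquad 1-TT^*=e_{11}\otimes p.
\end{equation}
Choose finite dimensional subalgebras $F_1\subseteq F_2\subseteq\cdots$ with dense union in $A$ and with $1,p\in F_1$. Put $I_n=\K\otimes F_n$ and $E_n=C^*(T,I_n)$. The algebras $E_n$ contain $1$, increase, and have dense union in $E$.

\begin{lemma}\label{lem:ideals}
The quotients $E/I$ and $E_n/I_n$ are isomorphic to $C(\T)$. If $A$ is simple, then every non-zero ideal of $E$ contains $I$.
\end{lemma}

\begin{proof}
Each quotient is non-zero and is generated by the image of $T$, which is unitary by \eqref{eq:defect}. For $\lambda\in\T$ let $D=\diag(\lambda,\lambda^2,\dots)$. Conjugation by $D\otimes p+D^*\otimes(1-p)$ preserves $I$ and $I_n$ and sends $T$ to $\lambda T$, so the spectrum of that unitary is all of $\T$. For the second statement, $I$ is simple and is an essential ideal of $\B(\ell^2)\otimes A$, hence of $E$.
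\end{proof}

The next lemma is the classical quasidiagonality of normal operators \cite{Hal}, in the form we need.

\begin{lemma}\label{lem:normal}
Let $F$ be a finite dimensional C*-algebra, let $x_1,\dots,x_k$ lie in a commutative C*-subalgebra of $\B(\ell^2)\otimes F$, and let $\ve>0$. Then $\K\otimes F$ has an approximate unit of projections $P_m$ such that $\|[P_m,x_i]\|<\ve$ for all $m$ and $i$, and $[P_m,x_i]=0$ whenever $x_i$ is a projection.
\end{lemma}

\begin{proof}
By the spectral theorem there are projections $q_1,\dots,q_l\in\B(\ell^2)\otimes F$ with sum $1$ whose span has distance less than $\ve/2$ from each $x_i$ and contains those $x_i$ that are projections. As $\B(\ell^2)\otimes F$ is a finite direct sum of algebras $\B(H)$, each $q_j$ is the strong limit of an increasing sequence of finite rank projections $q_{j,m}\in\K\otimes F$. The projections $P_m=\sum_j q_{j,m}$ increase strongly to $1$ and commute with every $q_j$, so they are as required.
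\end{proof}

In particular, $C+\K(H)$ is a quasidiagonal set for every commutative C*-algebra $C$ on a separable Hilbert space $H$.

\begin{lemma}\label{lem:sqd}
Suppose that $A$ is simple and infinite dimensional, and that $\sigma(p)=1/2$ for some tracial state $\sigma$. Then $E$ is strongly quasidiagonal.
\end{lemma}

\begin{proof}
Fix $n$, and let $\nu_j$ be the rank of $p$ minus the rank of $1-p$ in the $j$th simple summand of $F_n$. Since $\sigma$ is faithful and $\sigma(2p-1)=0$, the equation $\sum_j\mu_j\nu_j=0$ has a solution with all $\mu_j>0$. Its coefficients are integers, so it has a solution in positive integers. Repeating the $j$th summand $\mu_j$ times embeds $F_n$ unitally in a matrix algebra $M_r$ in which $p$ and $1-p$ have equal rank. Choose $w\in M_r$ with $w^*w=1-p$ and $ww^*=p$. By \eqref{eq:defect}, the operator $U=T+e_{11}\otimes w$ is a unitary on $\ell^2\otimes\C^r$, and
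\[
E_n\subseteq C^*(U)+\K(\ell^2\otimes\C^r).
\]
So each $E_n$ is quasidiagonal by Lemma \ref{lem:normal}, and therefore so is $E$.

Let $\pi$ be a unital representation of $E$ on a separable space $H$. If $\pi(I)=0$, then $\pi(E)$ is commutative, hence a quasidiagonal set. Otherwise $\pi$ is faithful on $I$, and $\pi(e_{11}\otimes1)$ has infinite rank because $A$ is infinite dimensional. The ideal $\pi^{-1}(\K(H))$ then does not contain $I$, so it is zero by Lemma \ref{lem:ideals}. Now (d) applies.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $F$ be a finite dimensional C*-algebra and $J=\K\otimes F$. If $B$ is a unital C*-algebra with $J\subseteq B\subseteq\B(\ell^2)\otimes F$ and $B/J\cong C(\T)$, then $\dimnuc B\leq1$.
\end{lemma}

\begin{proof}
Fix $\ve>0$ and a finite set $\mathcal F\subseteq B$ of contractions with $1\in\mathcal F$. Let $\pi:B\to C(\T)$ be the quotient map. Take $2k$ equally spaced points $\omega_1,\dots,\omega_{2k}$ in order around $\T$, and let $f_1,\dots,f_{2k}$ be the partition of unity by piecewise linear hat functions peaking at these points. Define characters of $B$ by $\chi_j(x)=\pi(x)(\omega_j)$. Choose $k$ so large that
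\[
\Big\|\pi(x)-\sum_j\chi_j(x)f_j\Big\|<\ve\qquad(x\in\mathcal F).
\]
We have $f_if_j=0$ for distinct $i,j$ of the same parity. By (c), applied once to each parity, the $f_j$ lift to positive contractions $a_j\in B$ with the same property.

Let $(h_n)$ be an approximate unit for $J$ as in (b). For $x\in B$,
\[
x-h_nxh_n-\sum_j\chi_j(x)\,a_j^{1/2}(1-h_n^2)a_j^{1/2}
=(1-h_n^2)\Big(x-\sum_j\chi_j(x)a_j\Big)+o(1),
\]
and $\|(1-h_n^2)y\|\to\|\pi(y)\|$ for every $y\in B$. So we can fix $h=h_n$ such that, with $b_j=a_j^{1/2}(1-h^2)a_j^{1/2}$,
\begin{equation}\label{eq:three}
\Big\|x-hxh-\sum_j\chi_j(x)b_j\Big\|<\ve\qquad(x\in\mathcal F).
\end{equation}
The $b_j$ are positive contractions in $B$, and those of the same parity are still orthogonal. Group the compact term with the odd terms, by defining the completely positive map
\[
\theta(x)=hxh+\sum_{j\text{ odd}}\chi_j(x)b_j.
\]
Taking $x=1$ in \eqref{eq:three} shows that $\|\theta\|=\|\theta(1)\|\leq1+\ve$.

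The $b_j$ with $j$ odd, together with their support projections $s_j\in\B(\ell^2)\otimes F$, form a commuting family. Lemma \ref{lem:normal} therefore gives a projection $P\in J$ with
\[
\|h-Ph\|<\ve,\qquad \|[P,b_j]\|<\ve/k,\qquad [P,s_j]=0\qquad(j\text{ odd}).
\]
For odd $j$ put $c_j=(1-P)b_j(1-P)\in B$. These positive contractions are orthogonal to $P$, and they are orthogonal to each other because $c_j=s_jc_js_j$. We have $\|b_j-Pb_jP-c_j\|=\|[P,b_j]\|<\ve/k$, and $\|hxh-PhxhP\|<2\ve$ for $x\in\mathcal F$. Combining these estimates with \eqref{eq:three} gives
\begin{equation}\label{eq:two}
\Big\|x-P\theta(x)P-\sum_{j\text{ odd}}\chi_j(x)c_j-\sum_{j\text{ even}}\chi_j(x)b_j\Big\|<4\ve\qquad(x\in\mathcal F).
\end{equation}

The algebra $PBP$ is finite dimensional, since $P$ has finite rank. By the orthogonality relations above, the maps $\phi_0:PBP\oplus\C^k\to B$ and $\phi_1:\C^k\to B$ given by
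\[
\phi_0(y,\lambda)=y+\sum_{j\text{ odd}}\lambda_jc_j,\qquad \phi_1(\mu)=\sum_{j\text{ even}}\mu_jb_j
\]
are cpc of order zero. The map
\[
\psi(x)=\Big(\tfrac{1}{1+\ve}P\theta(x)P,\ (\chi_j(x))_{j\text{ odd}},\ (\chi_j(x))_{j\text{ even}}\Big)
\]
is cpc, and the factor $1/(1+\ve)$ adds at most $\ve$ to the error in \eqref{eq:two}. Thus $\phi=\phi_0+\phi_1$ satisfies $\|x-\phi\psi(x)\|<5\ve$ for all $x\in\mathcal F$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a simple unital AF-algebra and $p\in A$ a projection. Suppose that $A$ has tracial states $\sigma$ and $\tau$ with $\sigma(p)=1/2\neq\tau(p)$. Then $E=E_{A,p}$ is strongly quasidiagonal, $\dimnuc E=1$ and $\dr E=\infty$.
\end{theorem}

\begin{proof}
A matrix algebra has only one tracial state, so $A$ is infinite dimensional, and Lemma \ref{lem:sqd} gives strong quasidiagonality.

For $g=e_{11}\otimes1$ we have $gEg=e_{11}\otimes A\cong A$. By \eqref{eq:defect}, the trace $\tau$ on this corner takes different values on $1-T^*T$ and $1-TT^*$. Hence $\dr E=\infty$ by Proposition \ref{prop:dr}.

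Lemmas \ref{lem:ideals} and \ref{lem:dim} give $\dimnuc E_n\leq1$ for all $n$, so $\dimnuc E\leq1$. The value $0$ is excluded because it would force $\dr E=0$.
\end{proof}

\begin{remark}\label{rem:extra}
Eckhardt records two further properties of his examples, and both follow from the argument above. The proof of Proposition \ref{prop:dr} uses decomposition rank only to obtain \eqref{eq:z}. So in Theorem \ref{thm:main} there is no $d$ for which \eqref{eq:z}, with $v=T$, can be solved for all $\ve>0$. In the terminology of \cite{Eck}, $E$ fails $(d,1-t)$-comparison for every $d$.

The stable rank of $E$ is $2$. Indeed, Rieffel's inequality $\sr E\leq\max\{\sr I,\sr(E/I)+1\}$ \cite[Corollary 4.12]{Rie} gives $\sr E\leq2$. If $T$ were a limit of invertibles, their polar decompositions would give unitaries $u$ with $uT^*Tu^*$ arbitrarily close to $TT^*$. Then $z_0=u(1-T^*T)$ would solve \eqref{eq:z} with $d=0$.
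\end{remark}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:main} produces continuum many pairwise non-isomorphic algebras $E_{A,p}$. In particular, Theorem \ref{thm:A} holds.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a set of primes containing $2$. For $n\geq1$ let $m_n$ be $2^{n+2}$ times the product of the primes in $\Sigma\cap[1,n]$. Put $r_1=1$, $r_{n+1}=m_nr_n$ and $F_n=M_{r_n}\oplus M_{r_n}$. Embed $F_n$ in $F_{n+1}$ by
\[
(x,y)\mapsto\big(\diag(x,\dots,x,y),\ \diag(y,\dots,y,x)\big),
\]
with $m_n$ blocks in each coordinate. All multiplicities are positive, so the limit $A$ is simple. Let $p=(1,0)\in F_1$.

The averages of the normalized traces of the two summands of $F_n$ are compatible with the embeddings. They define a tracial state $\sigma$ with $\sigma(p)=1/2$. Let $\tau_n$ be the normalized trace of the first summand of $F_n$. For a positive contraction $a\in F_n$ we have $|\tau_{n+1}(a)-\tau_n(a)|\leq1/m_n$, and $\sum_n1/m_n\leq1/4$. So the $\tau_n$ converge pointwise on $\bigcup F_n$, and the limit extends to a tracial state $\tau$ on $A$ with $\tau(p)\geq3/4$. Thus Theorem \ref{thm:main} applies.

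It remains to recover $\Sigma$ from $E_{A,p}$. By Lemma \ref{lem:ideals}, $I$ is the smallest non-zero ideal, so the ordered group $K_0(I)\cong K_0(A)$ is an invariant of $E_{A,p}$. We claim that a prime $q$ lies in $\Sigma$ exactly when some non-zero positive element of this group is divisible by every power of $q$. If $q\in\Sigma$, then $[1_A]$ is such an element, being divisible by every $r_n$. Conversely, the faithful trace $\sigma$ sends such an element to a non-zero element of the group $\bigcup_n(2r_n)^{-1}\Z$ that is divisible there by every power of $q$. All prime factors of $2r_n$ lie in $\Sigma$, so $q\in\Sigma$.
\end{proof}

\begin{example}
Eckhardt's examples come from simple unital AF-algebras $A=\lim M_{a_n}\oplus M_{a_n}$ that have more than one tracial state and whose multiplicity matrices have the form $\left[\begin{smallmatrix}k_n&\ell_n\\ \ell_n&k_n\end{smallmatrix}\right]$. Averaging the two normalized traces again defines a tracial state $\sigma$. Any other tracial state differs from $\sigma$ on the projection $p=(1,0)$ of some stage, and $\sigma(p)=1/2$. So Theorem \ref{thm:main} and Remark \ref{rem:extra} apply to every algebra in this class.
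\end{example}

\begin{thebibliography}{99}

\bibitem{Arv} W.~Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BW} L.~Brake and W.~Winter, \emph{The Toeplitz algebra has nuclear dimension one}, Bull. Lond. Math. Soc. \textbf{51} (2019), 554--562.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc., 2008.

\bibitem{Eck} C.~Eckhardt, \emph{Strongly quasidiagonal C*-algebras with nuclear dimension one and infinite decomposition rank}, arXiv preprint, November 2026.

\bibitem{EFS} S.~Evington, G.~Faurot and C.~Schafhauser, \emph{The nuclear dimension of extensions and graph C*-algebras}, arXiv:2611.03082.

\bibitem{GT} R.~Gardner and A.~Tikuisis, \emph{The nuclear dimension of extensions of commutative C*-algebras by the compact operators}, arXiv:2202.04695.

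\bibitem{Hal} P.~R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem{JOR} M.~Junge, N.~Ozawa and Z.-J. Ruan, \emph{On $\mathcal{OL}_\infty$ structures of nuclear C*-algebras}, Math. Ann. \textbf{325} (2003), 449--483.

\bibitem{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. \textbf{15} (2004), 63--85.

\bibitem{LZ} Z.~Liu and T.~Zhang, \emph{Approximate subhomogeneity in extensions of C*-algebras of real rank zero}, arXiv:2611.41783.

\bibitem{Rie} M.~A. Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{RST} E.~Ruiz, A.~Sims and M.~Tomforde, \emph{The nuclear dimension of graph C*-algebras}, Adv. Math. \textbf{272} (2015), 96--123.

\bibitem{Sp} J.~S. Spielberg, \emph{Embedding C*-algebra extensions into AF algebras}, J. Funct. Anal. \textbf{81} (1988), 325--344.

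\bibitem{WZ09} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\bibitem{WZ10} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of C*-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}
\end{document}
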